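\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\rm D}}
\newcommand{\HH}{{\rm H}}
\newcommand{\hh}{{\rm h}}
\newcommand{\ho}{\mathring{\rm h}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\beta_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Monotonicity formulas via a subharmonic function]
{Monotonicity formulas in potential theory\\ via a subharmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Monotonicity-Rigidity Theorem of Agostiniani and
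Mazzieri for the electrostatic potential $u$ of a bounded domain in $\R^n$,
$n\geq3$. Their quantities are level set means of a subharmonic function whose
Riesz measure does not charge the critical set of $u$. One integration by parts
then gives convexity, differentiability, monotonicity and the exact formulas for
the derivatives, for all admissible exponents at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and statement of the main result.}

Let $\Om\subset\R^n$, $n\geq3$, be a bounded domain of class $C^{2,\alpha}$ and
set $M=\R^n\setminus\overline\Om$. The electrostatic potential of $\Om$ is the
solution $u\in C^2(\overline M)$ of
\begin{equation}\label{eq:pb}
\Delta u=0\ \text{ in }M,\qquad u=1\ \text{ on }\pa\Om,\qquad
u(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
As in \cite{AM}, we assume that $\D u\neq0$ on $\pa\Om$. Then $M$ is connected,
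since $u$ would be constant on a bounded component. Moreover $0<u<1$ in $M$, and
the sets $\{t\leq u\leq1\}$ are compact for $t>0$. We put
\[
\kappa=\frac{n-1}{n-2},\qquad \bs=\frac1\kappa=\frac{n-2}{n-1},
\]
and study, for $\beta\geq0$, the functions
\begin{equation}\label{eq:F}
F_\beta(\tau)=\tau^{\kappa\beta}\int_{\{u=1/\tau\}}|\D u|^{\beta+1}\dd\sigma,
\qquad\tau\in[1,+\infty).
\end{equation}
We call $u$ \emph{rotationally symmetric} if $\Om=B_R(x_0)$ and
$u=(R/|x-x_0|)^{n-2}$. In this case every $F_\beta$ is constant.

Let $Z=\{\D u=0\}\subset M$ be the critical set. Outside $Z$, we denote by $\hh$
and $\HH$ the second fundamental form and the mean curvature of the level sets
with respect to $\nu=-\D u/|\D u|$, and by $\D^T$ the tangential gradient.
Integrands involving these objects are set equal to zero on $Z$. The convention is
harmless, as the proof of Proposition~\ref{prop:riesz} shows that $Z$ has
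dimension at most $n-2$. Our purpose is to give a simple proof of the following
result.

\begin{theorem}[Monotonicity-Rigidity Theorem, {\cite[Theorem 1.1]{AM}}]
\label{thm:main}
Let $u$ solve \eqref{eq:pb}.
\begin{itemize}
\item[(i)] \underline{Continuity.} $F_\beta$ is continuous for all $\beta\geq0$.
\smallskip
\item[(ii)] \underline{Differentiability, Monotonicity \& Rigidity.}
If $\beta\geq\bs$, then $F_\beta\in C^1([1,+\infty))$ and, for all $\tau\geq1$,
\begin{multline}\label{eq:first}
F_\beta'(\tau)=-\beta\int_{\{u<1/\tau\}}u^{2-\kappa\beta}|\D u|^{\beta-2}
\Big\{|\D^2u|^2-\tfrac n{n-1}\big|\D|\D u|\big|^2
+(\beta-\bs)\big|\D^T|\D u|\big|^2\\
+(\beta-\bs)|\D u|^2\big(\HH-\kappa|\D\log u|\big)^2\Big\}\dd x\leq0 .
\end{multline}
Unless $u$ is rotationally symmetric, $F_\beta'(\tau)<0$ for all $\tau\geq1$.
\smallskip
\item[(iii)] \underline{Convexity \& Rigidity.}
If $\beta\geq\bs$, then $F_\beta$ is convex and, at every $\tau\geq1$ where it is
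twice differentiable,
\begin{multline}\label{eq:second}
F_\beta''(\tau)=\beta\,\tau^{\kappa\beta-4}\int_{\{u=1/\tau\}}|\D u|^{\beta-1}
\Big\{|\hh|^2-\tfrac1{n-1}\HH^2+\beta\big|\D^T\log|\D u|\big|^2\\
+(\beta-\bs)\big(\HH-\kappa|\D\log u|\big)^2\Big\}\dd\sigma\geq0 .
\end{multline}
Unless $u$ is rotationally symmetric, $F_\beta$ is strictly convex and
$F_\beta''>0$ wherever it exists.
\end{itemize}
\end{theorem}

\begin{remark}
If $1/\tau$ is a regular value of $u$, differentiating \eqref{eq:id1} below gives
\[
F_\beta'(\tau)=-\beta\,\tau^{\kappa\beta-2}\int_{\{u=1/\tau\}}|\D u|^\beta
\big(\HH-\kappa|\D\log u|\big)\dd\sigma .
\]
This is the link between Theorem~\ref{thm:main} and the Willmore and Minkowski
type inequalities, for whose derivation we refer to \cite[Section 4]{AM}.
\end{remark}

\subsection{Strategy of the proof.}

For $\beta\geq\bs$ the function
\begin{equation}\label{eq:w}
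w=u^{1-\kappa\beta}\,|\D u|^\beta
\end{equation}
is subharmonic outside $Z$. It is also continuous, nonnegative and zero on $Z$.
Hence it is subharmonic in all of $M$, and $\Delta w$ is a nonnegative measure.
Since $F_\beta(\tau)=\tau\int_{\{u=1/\tau\}}w|\D u|\dd\sigma$, testing $\Delta w$
against functions of $u$ shows that
\[
F_\beta''\ \text{ is the image of the measure }\ u\,\Delta w\
\text{ under the map }\ 1/u .
\]
Thus $F_\beta$ is convex and, being bounded, nonincreasing. To get $C^1$
regularity and the exact formulas, we only need to know that $\Delta w$ gives no
mass to $Z$. This follows by counting balls: a ball of radius $r$ centred on $Z$
has mass $O(r^{n-2+\beta})$, and $Z$ has codimension two. Finally, all the
rigidity statements follow from one local fact, namely that umbilic hypersurfaces
are pieces of planes or spheres.

\subsection{Relation with earlier work.}

The proof in \cite{AM} takes place in a conformal, asymptotically cylindrical
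metric. Critical points are crossed with the help of cut-off functions, the
analytic Morse--Sard theorem and a differential inequality along the level sets of
the conformal gradient. The exponent $\bs$ is then reached by a limit in $\beta$,
and rigidity comes from splitting and warped product arguments. Cederbaum and
Miehe \cite{CeM} removed the conformal change by means of a Euclidean divergence
inequality, and read rigidity from umbilicity, as we do. They keep the cut-off
analysis near $Z$ and the separate treatment of $\bs$. For extensions to manifolds
and to the $p$-Laplacian, see \cite{AFM,BPP,Wang}; in the setting of \cite{Wang},
the limiting argument gives convexity at the threshold exponent, but not the exact
formula. The viewpoint closest to ours is that of Gigli and Violo \cite{GV}, who
prove monotonicity in ${\rm RCD}(0,N)$ spaces using vector fields whose divergence
is a nonnegative measure.

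Our ingredients are known. Stein and Weiss \cite{SW} proved that $|\D u|^\beta$ is
subharmonic for $\beta\geq\bs$. Lemma~\ref{lem:point} is a form of the Bochner
type identities of Colding \cite{Col}, Colding and Minicozzi \cite{CoM}, and
\cite{AM,CeM}. The convexity of level set means of subharmonic functions goes back
to F.~Riesz \cite{Riesz}; see also \cite{Wu,Watson}. The dimension bound for $Z$
is classical (compare \cite{CF}), and the counting argument is the usual one for
removable sets of H\"older continuous functions \cite{Car}. What we add is the
observation that, together, these facts make the cut-off analysis of $\Delta w$,
the Morse--Sard theorem and the limit in $\beta$ unnecessary. No result of the
papers just quoted is assumed below. We use only textbook facts on harmonic and
subharmonic functions, umbilic hypersurfaces, the coarea formula and covering
theorems.

\subsection{Plan of the paper.}

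Section~\ref{sec:sub} computes $\Delta w$. Section~\ref{sec:int} proves all of
Theorem~\ref{thm:main} except for the equality in \eqref{eq:second} when $1/\tau$
is a critical value at which $F_\beta''$ happens to exist. In \cite{AM}, formula
\eqref{eq:second} is deduced from the coarea formula, which by itself does not
reach such values, and we know of no earlier argument for them. We give one in
Section~\ref{sec:crit}, on which nothing else depends.

\section{A subharmonic function}\label{sec:sub}

In this section $\beta\geq\bs$ and $w$ is given by \eqref{eq:w}.

\subsection{A pointwise identity and its equality case.}

Let $v$ be any harmonic function. Where $\D v\neq0$, define $\nu$, $\hh$, $\HH$ as
for $u$, let $\ho$ be the trace-free part of $\hh$, and set $T=\D^T\log|\D v|$.
The tangential, mixed and normal blocks of the trace-free matrix $\D^2v/|\D v|$
are $-\hh$, $-T$ and $\HH$. Therefore
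\begin{equation}\label{eq:frame}
\D\log|\D v|=T-\HH\nu,\qquad |\D^2v|^2=|\D v|^2\big(|\hh|^2+2|T|^2+\HH^2\big),
\end{equation}
and from $\Delta|\D v|^2=2|\D^2v|^2$ we get
\begin{equation}\label{eq:log}
\Delta\log|\D v|=\frac{|\D^2v|^2}{|\D v|^2}-2\big|\D\log|\D v|\big|^2
=|\hh|^2-\HH^2=|\ho|^2-\bs\HH^2 .
\end{equation}

\begin{lemma}\label{lem:point}
In $M\setminus Z$ we have $\Delta w=\beta wq$, where
\[
q=|\ho|^2+\beta|T|^2+(\beta-\bs)\big(\HH-\kappa|\D\log u|\big)^2\geq0 .
\]
\end{lemma}

\begin{proof}
Write $w=u\,e^{\beta p}$ with $p=\log|\D u|-\kappa\log u$, and let
$\ell=|\D\log u|$. Since $\D\log u=-\ell\nu$ and $\Delta\log u=-\ell^2$,
\[
\D p=T-(\HH-\kappa\ell)\nu,\qquad \Delta p=|\ho|^2-\bs\HH^2+\kappa\ell^2 .
\]
Using $\Delta u=0$ and $\kappa\bs=1$, we conclude that
\[
\frac{\Delta w}{\beta w}=\Delta p+2\langle\D\log u,\D p\rangle+\beta|\D p|^2
=|\ho|^2-\bs(\HH-\kappa\ell)^2+\beta|\D p|^2=q .\qedhere
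\]
\end{proof}

The braces in \eqref{eq:second} equal $q$. Those in \eqref{eq:first} equal
$|\D u|^2q$, because \eqref{eq:frame} gives
$|\D^2u|^2-\frac n{n-1}\big|\D|\D u|\big|^2=|\D u|^2\big(|\ho|^2+\bs|T|^2\big)$.

\begin{lemma}\label{lem:rigid}
Let $v$ be harmonic in a connected open set $U$. Suppose that $\ho=0$ and $T=0$ on
a regular piece $\Sigma$ of a level set of $v$. Then $v$ is affine or
$v=a+b|x-x_0|^{2-n}$. The same holds if $\Sigma$ is a $C^2$ piece of $\pa U$ and
$v$ is $C^2$ up to $\Sigma$.
\end{lemma}

\begin{proof}
We may take $\Sigma$ connected. Being umbilic, it lies in a hyperplane or a
sphere.\footnote{The usual proof works for $C^2$ hypersurfaces. In a
parametrization $X$, the equations $\pa_i\nu=\lambda\,\pa_iX$ give
$\pa_j\lambda\,\pa_iX=\pa_i\lambda\,\pa_jX$ in the sense of distributions, so
$\lambda$ is constant.}
Since $T=0$, $|\D v|$ is constant on $\Sigma$. So some function $v_0$ of the
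stated form has the same value and gradient as $v$ on $\Sigma$. Near a point of
$\Sigma$, take $v-v_0$ on one side and zero on the other. This function is $C^1$
and weakly harmonic, hence harmonic, hence zero. By analyticity, $v=v_0$ in $U$.
\end{proof}

\subsection{The Laplacian across the critical set.}

\begin{proposition}\label{prop:riesz}
The function $\beta wq$ is locally integrable in $M$, and $\Delta w=\beta wq$ in
the sense of distributions in $M$.
\end{proposition}

\begin{proof}
The continuous function $w$ satisfies the sub-mean value inequality on small balls
around each point: outside $Z$ by Lemma~\ref{lem:point}, and on $Z$ because it
attains its minimum there. So $w$ is subharmonic, and $\mu=\Delta w$ is a
nonnegative Radon measure on $M$, equal to $\beta wq\dd x$ outside $Z$. We have to
show that $\mu(Z)=0$. Testing with a standard bump function gives
\begin{equation}\label{eq:ball}
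\mu(B_r(x))\leq C(n)\,r^{n-2}\sup_{B_{2r}(x)}w
\qquad\text{whenever }B_{2r}(x)\Subset M.
\end{equation}

Let $z\in Z$. As $u$ is analytic and nonconstant, there is a least $m\geq2$ with
$\D^mu(z)\neq0$. Then some partial derivative $v$ of $u$ of order $m-2$ has
$\D v(z)=0$ and $\D^2v(z)\neq0$. A nonzero trace-free symmetric matrix has rank at
least two. Hence, for some $i,j$, the point $z$ lies in the $(n-2)$-dimensional
submanifold
\[
\Gamma=\{\pa_iv=\pa_jv=0,\ \ \D\pa_iv\wedge\D\pa_jv\neq0\}.
\]
There are countably many choices of $(v,i,j)$, so $Z$ is a countable union of
compact sets $K$, each contained in one such $\Gamma$. For small $r$, the set $K$
is covered by $O(r^{2-n})$ balls of radius $r$ centred on $K$. On the doubled
balls $|\D u|\leq Cr$, so that $w\leq Cr^\beta$. By \eqref{eq:ball},
$\mu(K)\leq Cr^\beta\to0$.
\end{proof}

\section{Integral identities and proof of Theorem~\ref{thm:main}}\label{sec:int}

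\subsection{First integral identity and proof of Theorem~\ref{thm:main}-(i).}

\begin{proposition}\label{prop:id1}
For all $\beta\geq0$ and $0<t\leq1$,
\begin{equation}\label{eq:id1}
\int_{\pa\Om}|\D u|^{\beta+1}\dd\sigma-\int_{\{u=t\}}|\D u|^{\beta+1}\dd\sigma
=\beta\int_{\{t<u<1\}}|\D u|^{\beta+1}\,\HH\dd x .
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_\ep(r)=r^\beta\chi(r/\ep)$, where $\chi$ is smooth and nondecreasing,
$\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The field
$\theta_\ep(|\D u|)\D u$ vanishes near $Z$, so the divergence theorem applies to
it on $\{t<u<1\}$ for every $t$. By \eqref{eq:frame}, its divergence is
$\theta_\ep'(|\D u|)|\D u|^2\HH$, which is bounded by $C|\D u|^\beta|\D^2u|$
uniformly in $\ep$. Let $\ep\downarrow0$, using monotone convergence on the
boundary and dominated convergence inside.
\end{proof}

The last integrand in \eqref{eq:id1} is locally bounded and the level sets have
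zero volume. Hence $F_\beta$ is continuous, which proves (i).

Taking $\beta=0$, we see that $F_0$ is a positive constant. In particular,
\emph{every level set contains regular points}. Moreover, \emph{every $F_\beta$ is
bounded}. Indeed, for large $|x|$ we have $u\geq c|x|^{2-n}$ by the maximum
principle, and $|\D u|\leq Cu/|x|$ by the gradient estimate for positive harmonic
functions. So $|\D u|\leq Cu^\kappa$ on $\overline M$, and
$F_\beta\leq C^\beta F_0$.

\subsection{Second integral identity and proof of
Theorem~\ref{thm:main}-(ii),(iii).}

Fix $\beta\geq\bs$, and let $f(\tau)\in[0,+\infty]$ be the right-hand side of
\eqref{eq:second}. By Lemma~\ref{lem:point},
\[
f(\tau)=\tau^{-3}\int_{\{u=1/\tau\}}\frac{\Delta w}{|\D u|}\dd\sigma .
\]
The implicit function theorem gives the following fact.
\begin{equation}\label{eq:cont}
\parbox{0.86\textwidth}{If $g$ is continuous on $\overline M\setminus Z$ and
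vanishes near $Z\cap\{u=t\}$, then $s\mapsto\int_{\{u=s\}}g\dd\sigma$ is
continuous at $t$.}
\end{equation}
Hence $f$ is finite and continuous near $\tau$ whenever $1/\tau$ is a regular
value, and in particular near $\tau=1$. Approximating $\Delta w/|\D u|$ from below
by functions vanishing near $Z$, we also see that $f$ is lower semicontinuous
everywhere.

\begin{proposition}\label{prop:id2}
We have $F_\beta\in C^1([1,+\infty))$ and, for all $\tau\geq1$,
\begin{equation}\label{eq:id2}
F_\beta'(\tau)=-\int_\tau^{+\infty}f(s)\dd s=-\int_{\{u<1/\tau\}}u\,\Delta w\dd x .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty((1,+\infty))$. Then $u\,\phi(1/u)\in C_c^\infty(M)$, and
its Laplacian is $u^{-3}\phi''(1/u)|\D u|^2$. By the coarea formula for $1/u$ and
Proposition~\ref{prop:riesz}, $f$ is locally integrable and
\[
\int_1^{+\infty}\phi''F_\beta\dd\tau
=\int_Mw\,\Delta\big(u\,\phi(1/u)\big)\dd x
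=\int_M\phi(1/u)\,u\,\Delta w\dd x
=\int_1^{+\infty}\phi f\dd\tau .
\]
So the continuous function $F_\beta$ has distributional second derivative
$f\geq0$, with $f\in L^1_{\rm loc}([1,+\infty))$. It is therefore convex and of
class $C^1$, and $F_\beta'$ is a primitive of $f$. Since $F_\beta$ is convex and
bounded, $F_\beta'\to0$ at infinity. This gives the first equality in
\eqref{eq:id2}, and the coarea formula gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}-(ii),(iii)]
By Lemma~\ref{lem:point}, identity \eqref{eq:id2} is \eqref{eq:first}. It shows
that $F_\beta$ is nonincreasing and convex, and that \eqref{eq:second} holds when
$1/\tau$ is a regular value. Since $f$ is lower semicontinuous, it also shows that
\begin{equation}\label{eq:lower}
F_\beta''(\tau)\geq f(\tau)\qquad\text{whenever $F_\beta''(\tau)$ exists.}
\end{equation}
The reverse inequality at critical values is Proposition~\ref{prop:crit} below.

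Suppose that $f(\tau)=0$ for a single $\tau\geq1$. Then $\ho=0$ and $T=0$ on the
regular part of $\{u=1/\tau\}$, which is not empty. By Lemma~\ref{lem:rigid} and
\eqref{eq:pb}, $u=b|x-x_0|^{2-n}$ with $b>0$. So $\pa\Om$ is a sphere and $u$ is
rotationally symmetric. In every other case $f>0$ everywhere. Then \eqref{eq:id2}
shows that $F_\beta'$ is negative and strictly increasing, and \eqref{eq:lower}
shows that $F_\beta''>0$ wherever it exists.
\end{proof}

\section{The second derivative at critical values}\label{sec:crit}

Fix $\beta\geq\bs$ and a critical value $t\in(0,1)$. We write
$Z_t=Z\cap\{u=t\}$, $S_\delta=\{|u-t|<\delta\}$ and
\[
\mu(A)=\int_A\Delta w\dd x,\qquad
E(A)=\int_{A\cap\{u=t\}}\frac{\Delta w}{|\D u|}\dd\sigma .
\]
Thus $f(1/t)=t^3E(M)$ and $E(Z_t)=0$. The next lemma prevents the mass
$\mu(S_\delta)/\delta$ from concentrating on $Z_t$ when $E$ is finite.

\begin{lemma}\label{lem:blow}
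There is a constant $C$ with the following property. For each neighbourhood $V$ of
$Z_t$ there is $\ep>0$ such that, if $0<\delta<\ep$, every $y\in S_\delta$ with
${\rm dist}(y,Z_t)<\ep$ is the centre of a ball $B\subset V$ satisfying
$\mu(B\cap S_\delta)\leq C\delta\,E(B)$.
\end{lemma}

\begin{proof}
Take $B=B_s(y)$ with $s=\max\{s',s''\}$, where $s'\geq0$ and $s''>0$ are the least
radii for which
\[
\max_{\overline B_{s'}(y)}|\D u-\D u(y)|\geq\tfrac12|\D u(y)|,
\qquad u\big(\overline B_{s''}(y)\big)\supset[t-\delta,t+\delta].
\]
Let $\delta_j\to0$ and $S_{\delta_j}\ni y_j\to z\in Z_t$. Since $\D u(z)=0$ and
$u-t$ changes sign in every neighbourhood of $z$, the corresponding radii $s_j$
are defined for large $j$ and tend to zero. As $Z_t$ is compact, it suffices to
prove that $\mu(B\cap S_\delta)/(\delta E(B))$ is bounded along a subsequence of
any such sequence.

\emph{Rescaling.} Let $A_j$ be the maximum of $|\D u|$ on
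$\overline B_{s_j}(y_j)$, and set
\[
v_j(x)=\frac{u(y_j+s_jx)-t}{s_jA_j},\qquad
w_j(x)=\frac{w(y_j+s_jx)}{A_j^\beta},\qquad \eta_j=\frac{\delta_j}{s_jA_j}.
\]
The quotient to be bounded equals $N_j/D_j$, where
\[
N_j=\frac1{\eta_j}\int_{B_1\cap\{|v_j|<\eta_j\}}\Delta w_j\dd x,\qquad
D_j=\int_{B_1\cap\{v_j=0\}}\frac{\Delta w_j}{|\D v_j|}\dd\sigma .
\]
On $\overline B_1$ we have $\max|\D v_j|=1$, and $v_j$ takes the values
$\pm\eta_j$. Hence $|v_j(0)|<\eta_j\leq1$. Choose $m\geq1$ with $\D^mu(z)\neq0$.
The interior estimate $|\D^mu(y_j)|\leq CA_js_j^{1-m}$ gives
$|\D^{m+1}v_j|\leq Cs_j^m/A_j\leq Cs_j$ on each fixed ball. So, along a
subsequence, $\eta_j\to\eta$ and $v_j$ converges smoothly on compact sets to a
harmonic polynomial $v$. Also $w_j\to t^{1-\kappa\beta}|\D v|^\beta$ locally
uniformly, and smoothly where $\D v\neq0$.

\emph{$D_j$ is bounded away from zero.} On $\overline B_1$ we have $\max|\D v|=1$
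and $\max|\D v-\D v(0)|\geq\frac12|\D v(0)|$, so $v$ is not affine. It changes
sign in $B_1$: if $\eta>0$ because it takes the values $\pm\eta$ on
$\overline B_1$, and if $\eta=0$ because $v(0)=0$. Hopf's lemma, applied to a ball
in $\{v>0\}$ touching $\{v=0\}$ inside $B_1$, shows that $B_1\cap\{v=0\}$ has
regular points. By \eqref{eq:frame} and \eqref{eq:log},
\[
\Delta|\D v|^\beta=\beta|\D v|^\beta\big(|\ho|^2+\beta|T|^2+(\beta-\bs)\HH^2\big).
\]
Since $v$ is a non-affine polynomial, Lemma~\ref{lem:rigid} shows that this is
positive at one of those regular points. Smooth convergence near that point gives
$\liminf D_j>0$.

\emph{$N_j$ is bounded.} If $\eta>0$, apply \eqref{eq:ball} to $w_j$. If $\eta=0$,
then $v$ changes sign in $B_{1/2}$, so $s_j''\leq s_j/2$ and $s_j=s_j'$ for large
$j$. By the minimality of $s_j'$, we have
$|\D v_j-\D v_j(0)|\leq\frac12|\D v_j(0)|$ on $\overline B_1$. Hence
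$|\D v_j(0)|\geq\frac23$, and the derivative of $v_j$ in the direction of
$\D v_j(0)$ is at least $\frac13$ on $\overline B_1$. It follows that $\Delta w_j$
is uniformly bounded on $B_1$, and that $B_1\cap\{|v_j|<\eta_j\}$ has volume at
most $C\eta_j$.
\end{proof}

\begin{proposition}\label{prop:crit}
If $F_\beta''(1/t)$ exists, then $F_\beta''(1/t)=f(1/t)$.
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, the measure $E$ is finite. Take a bounded neighbourhood $V$
of $Z_t$, and $\ep$ as in Lemma~\ref{lem:blow}. Let
$W=\{{\rm dist}(\cdot,Z_t)<\ep\}$ and $\delta<\ep$. By the Besicovitch covering
theorem, $W\cap S_\delta$ is covered by countably many of the balls given by the
lemma, with overlap bounded in terms of $n$. So
$\mu(W\cap S_\delta)\leq C'\delta E(V)$, with $C'$ independent of $V$ and
$\delta$. Next, let $0\leq\zeta\leq1$ be continuous, equal to $1$ outside $W$ and
to $0$ near $Z_t$. By the coarea formula and \eqref{eq:cont},
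$\frac1{2\delta}\int_{S_\delta}\zeta\dd\mu\to\int\zeta\dd E\leq E(M)$. Using
\eqref{eq:id2}, we obtain
\[
F_\beta''(1/t)=\lim_{\delta\to0}\frac{t^2}{2\delta}\int_{S_\delta}u\dd\mu
\leq t^3\big(E(M)+C'E(V)\big).
\]
As $V$ shrinks to $Z_t$, we have $E(V)\to E(Z_t)=0$. Thus
$F_\beta''(1/t)\leq f(1/t)$, and \eqref{eq:lower} gives equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Sharp geometric
inequalities for closed hypersurfaces in manifolds with nonnegative Ricci
curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

\bibitem{AM} V.~Agostiniani and L.~Mazzieri, \emph{Monotonicity formulas in
potential theory}, Calc. Var. Partial Differential Equations \textbf{59} (2020);
arXiv:1606.02489.

\bibitem{BPP} L.~Benatti, A.~Pluda and M.~Pozzetta, \emph{Fine properties of
nonlinear potentials and a unified perspective on monotonicity formulas},
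arXiv:2411.06462.

\bibitem{CF} L.~A.~Caffarelli and A.~Friedman, \emph{Partial regularity of the
zero-set of solutions of linear and superlinear elliptic equations},
J. Differential Equations \textbf{60} (1985), 420--433.

\bibitem{Car} L.~Carleson, \emph{Selected problems on exceptional sets},
Van Nostrand, Princeton, 1967.

\bibitem{CeM} C.~Cederbaum and A.~Miehe, \emph{A new proof of the Willmore
inequality via a divergence inequality}, arXiv:2401.11939.

\bibitem{Col} T.~H.~Colding, \emph{New monotonicity formulas for Ricci curvature
and applications.~I}, Acta Math. \textbf{209} (2012), 229--263.

\bibitem{CoM} T.~H.~Colding and W.~P.~Minicozzi~II, \emph{Ricci curvature and
monotonicity for harmonic functions}, Calc. Var. Partial Differential Equations
\textbf{49} (2014), 1045--1059.

\bibitem{GV} N.~Gigli and I.~Y.~Violo, \emph{Monotonicity formulas for harmonic
functions in ${\rm RCD}(0,N)$ spaces}, arXiv:2101.03331.

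\bibitem{Riesz} F.~Riesz, \emph{Sur les fonctions subharmoniques et leur rapport
\`a la th\'eorie du potentiel}, Acta Math. \textbf{48} (1926), 329--343.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{On the theory of harmonic functions
of several variables.~I}, Acta Math. \textbf{103} (1960), 25--62.

\bibitem{Wang} Y.-Z.~Wang, \emph{Elliptic monotonicity formulas for $p$-Green
functions}, arXiv:2611.32756.

\bibitem{Watson} N.~A.~Watson, \emph{Generalizations of the spherical mean
convexity theorem on subharmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I Math.
\textbf{17} (1992), 241--255.

\bibitem{Wu} J.-M.~G.~Wu, \emph{Convexity of integral means of subharmonic
functions}, Proc. Amer. Math. Soc. \textbf{60} (1976), 225--230.

\end{thebibliography}

\end{document}
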